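\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
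\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{The two higher rho invariants of a homotopy equivalence coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oriented homotopy equivalence of closed manifolds has two higher rho
invariants in the analytic structure group. One comes from the path of duality
operators of Higson and Roe. The other, due to Piazza and Schick, comes from the
Hilsum--Skandalis perturbation of the signature operator. We prove that they agree
in every dimension and for every covering group, without inverting $2$, once the
normalizations of the odd signature operator are matched.

The proof realizes both invariants by paths in one space of invertible operators
and gives an explicit homotopy between the paths.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $f\colon M\to V$ be an orientation preserving homotopy equivalence of closed
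oriented Riemannian manifolds of dimension $n$. Fix a Galois covering
$\widetilde V\to V$ with group $\Gamma$ and pull it back to $M$. Put
$Z=(-V)\sqcup M$. In the analytic surgery sequence
\[
\cdots\to K_{n+1}(C^*(\widetilde Z)^\Gamma)\to K_{n+1}(D^*(\widetilde Z)^\Gamma)
\to K_n(Z)\to K_n(C^*(\widetilde Z)^\Gamma)\to\cdots
\]
the signature class of $Z$ is sent to zero, because the higher index of the
signature operator is a homotopy invariant. An explicit proof of this invariance
selects a lift of the signature class to $K_{n+1}(D^*(\widetilde Z)^\Gamma)$. Such a
lift, or its push-forward to $\widetilde V$, is called a \emph{higher rho invariant}
of $f$. Two proofs have been used in this way.

\medskip
The first is that of Higson and Roe \cite{HR1}, on which their map from surgery to
analysis \cite{HR3} is built. It keeps the differential fixed and uses $f$ to join
the duality operator $\tau$ to $-\tau$ through Poincar\'e dualities. Weinberger, Xie
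and Yu \cite{WXY} take this path as the definition of the higher rho invariant, and
prove additivity on the topological structure group. They work with simplicial
chains; the version for differential forms is treated by Jiang and Liu \cite{JL}.
We write $\rho_{\HR}(f)$ for the class that the path defines on the de Rham complex.

\medskip
The second is that of Hilsum and Skandalis \cite{HS}. It uses $f$ to deform the
differential until the complex is acyclic, so that the signature operator becomes
invertible. The resulting perturbation was made smoothing by Piazza and Schick
\cite{PS1} and refined by Wahl \cite{Wahl}. In \cite{PS2}, Piazza and Schick attach
to the perturbed operator a class $\rho_{\PS}(f)$, and prove a delocalized
Atiyah--Patodi--Singer theorem for it. Zenobi \cite{Z} extends their construction to
topological manifolds.

\medskip
Are these the same invariant? To our knowledge no comparison has been published.
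Exactness only shows that two lifts of one K-homology class differ by an element
coming from $K_{n+1}(C^*_r\Gamma)$, and that is where the secondary information
lies. Our result is that there is no difference.

\begin{theorem}\label{thm:main}
For every $f$ and every $\Gamma$, the following holds in
$K_{n+1}(D^*(\widetilde Z)^\Gamma)$, and hence after push-forward in
$K_{n+1}(D^*(\widetilde V)^\Gamma)$:
\[
\rho_{\PS}(f)=
\begin{cases}
\rho_{\HR}(f), & n=2l,\\
(-1)^{l+1}\,2\,\rho_{\HR}(f), & n=2l+1.
\end{cases}
\]
\end{theorem}

The factor in odd dimensions is a normalization, already visible in K-homology. The
class $\rho_{\HR}$ uses the odd signature operator on even forms, while $\rho_{\PS}$
uses an operator on all forms, which up to sign is two copies of it. The sign
depends on the convention for the latter operator, fixed in
Notation~\ref{not:basic}.

The obstacle to a direct comparison is that the Hilsum--Skandalis deformation
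destroys the grading of the de Rham complex. It therefore leaves the class of
Hilbert--Poincar\'e complexes of \cite{HR1}. We work with ungraded complexes
throughout, and both constructions then become paths of invertible operators with
the same endpoints. We deform each path so that its middle part involves only
off-diagonal duality operators. On that part there is an extra symmetry: the parity
of forms, taken with opposite signs on $V$ and on $M$. Adding this symmetry as a mass
term contracts the loop formed by the two middle parts.

One consequence is an index theorem for the Higson--Roe class. Let $\widetilde W$ be
an oriented manifold of dimension $2l+2$ with a free, cocompact, orientation
preserving action of $\Gamma$ and with boundary $\widetilde Z$. Let
$\Ind(W,f)\in K_0(C^*(\widetilde W)^\Gamma)$ be the index class of the signature
operator, perturbed at the boundary by means of $f$. The delocalized index theorem
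of \cite{PS2} states that $\iota_*\Ind(W,f)=j_*\rho_{\PS}(f)$, where
$\iota\colon C^*(\widetilde W)^\Gamma\to D^*(\widetilde W)^\Gamma$ and
$j\colon\widetilde Z\to\widetilde W$ are the inclusions. Thus:

\begin{corollary}
In $K_0(D^*(\widetilde W)^\Gamma)$ we have
$\iota_*\Ind(W,f)=\pm2\,j_*\rho_{\HR}(f)$, with a sign that depends only on the
dimension and on conventions.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} concerns the path form of the Higson--Roe invariant on the de
Rham complex, given in full in Definition~\ref{def:HR}. The simplicial model of
\cite{WXY} and the mapping cylinder model of \cite{HR3} are not treated here, and we
prove nothing about the passage between those models and this one.
\end{remark}

\section{Rho classes defined by paths of invertible operators}

\subsection{The analytic setting}

\begin{notation}\label{not:basic}
Let $H$ be the space of complex $L^2$-forms on $\widetilde Z$, and $d$ the closed
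exterior derivative. Let $N$ be the degree operator, $\gamma=(-1)^N$ and
$l=\lfloor n/2\rfloor$. On $p$-forms put $\tau=i^{p(p-1)+l}*$. This is a self-adjoint
involution, and $\tau d=-d^*\tau$. The operators
\[
D=d+d^*,\qquad D'=i(d-d^*)=i^NDi^{-N}
\]
are self-adjoint on $\dom d\cap\dom d^*$ and have the same square. The first
anticommutes with $\tau$ and the second commutes with $\tau$. The signature operator
is $D$, graded by $\tau$, if $n$ is even, and it is $\cD=\tau D'$ if $n$ is odd.

Let $\fM$ be the norm closure of the $\Gamma$-invariant bounded operators of finite
propagation on $H$. Requiring in addition pseudolocality, respectively local
compactness, gives $\fA=D^*(\widetilde Z)^\Gamma$, respectively
$\fJ=C^*(\widetilde Z)^\Gamma$. Then $\fJ$ is an ideal in both $\fA$ and $\fM$. As
usual, K-theory classes are taken after embedding $H$ as a corner of
$H\otimes\ell^2(\mathbb N)$.
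\end{notation}

We need two standard facts.

\begin{itemize}
\item[(F1)] Let $B$ be one of the Dirac type operators $D$, $D'$, $\cD$, $iD\tau$, and
let $C=C^*\in\fM$. Then the resolvents of $B+C$ lie in $\fJ$. For
$\varphi\in C([-\infty,\infty])$, the operator $\varphi(B+C)$ lies in $\fA$ and
depends norm continuously on $C$. See \cite[Lemma 5.8 and Proposition 5.9]{HR1} and
\cite[Section 2]{PS2}.
\item[(F2)] A projection given by a $\Gamma$-invariant bundle endomorphism has class
zero in $K_0(\fA)$. Indeed, the sum of countably many copies of it still commutes with
functions, so the Eilenberg swindle applies.
\end{itemize}

\subsection{The rho class of a path}

An unbounded operator is called invertible if it is a bijection from its domain to
$H$ with bounded inverse.

\begin{definition}
If $n$ is even, let $\cG$ be the set of invertible operators $D+C$ with
$C=C^*\in\fM$, and put $\Phi_\pm=D\pm\tau$. If $n$ is odd, let $\cG$ be the set of
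invertible operators $D'+C$ with $C\in\fM$, and put $\Phi_\pm=D'\pm i\tau$. The norm
of $C$ gives the topology of $\cG$. An \emph{admissible path} is a path
$c\colon[0,1]\to\cG$ from $\Phi_+$ to $\Phi_-$.
\end{definition}

We attach to an admissible path a class $\rho(c)\in K_{n+1}(\fA)$.

\medskip\noindent
\emph{Even dimensions.} Let $\mathcal B$ be the convex set of self-adjoint
contractions in $\fA$ that anticommute with $\tau$. For $G\in\mathcal B$, the operators
\[
h_\pm(G)=G\pm\tau(1-G^2)^{1/2}
\]
are self-adjoint involutions. With $F=D(1+D^2)^{-1/2}$ we have
$h_\pm(F)=\sgn\Phi_\pm$. Follow $h_+(sF)$ for $s$ from $0$ to $1$, then $\sgn c(t)$,
and then $h_-(sF)$ for $s$ from $1$ to $0$. By (F1) this is a continuous path of
involutions in $\fA$ from $\tau$ to $-\tau$. Write it as $g_t\tau g_t^*$, where $g_t$
is a path of unitaries in $\fA$ with $g_0=1$. Then $g_1$ exchanges the eigenspaces
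$H_\pm$ of $\tau$. As in \cite{PS2}, fix a $\Gamma$-invariant isometry $u$ from the
stabilized negative eigenbundle onto the stabilized positive one, and put
\[
\rho(c)=[\,u\,g_1|_{H_+}]\in K_1(\fA).
\]
Two choices of $g_t$ differ by a path of unitaries that commute with $\tau$ and start
at $1$, so they give the same class.

\medskip\noindent
\emph{Odd dimensions.} Put $p(x)=\frac12+\frac1\pi\arctan x$. Then
\[
\Phi_+\Phi_-^{-1}=(\cD+i)(\cD-i)^{-1}=\exp(-2\pi i\,p(\cD)).
\]
The operators $c(t)\Phi_-^{-1}=1+(c(t)-\Phi_-)\Phi_-^{-1}$ are invertible elements of
$1+\fJ$. Hence
\begin{equation}\label{eq:loop}
s\mapsto\exp(-2\pi i s\,p(\cD)),\quad\text{followed by}\quad
t\mapsto c(t)\Phi_-^{-1},
\end{equation}
is a loop of invertibles in $\fA$ based at $1$. Let $\rho(c)\in K_0(\fA)$ be its class
under Bott periodicity, normalized so that a projection $e$ corresponds to the loop
$\exp(-2\pi i s e)$.

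\medskip
In both cases $\rho(c)$ depends only on the homotopy class of $c$ relative to its
endpoints.

\begin{remark}\label{rem:square}
The map $(t,t')\mapsto c(t)c(t')^{-1}$ is continuous on $[0,1]^2$ and equals $1$ on
the diagonal. So in \eqref{eq:loop} we may replace the second half by the image of
any path in the square from $(0,1)$ to the diagonal.
\end{remark}

\subsection{Paths associated to a perturbation}

The next lemma shows that $\rho(c)$ extends the rho class that \cite{PS2} attaches
to an invertible perturbation of the signature operator.

\begin{lemma}\label{lem:perturb}
Let $C_t=C_t^*\in\fM$, $0\le t\le1$, be a continuous path with $C_0=0$. If $n$ is even,
assume $C_t\tau=-\tau C_t$ and put $B_t=D+C_t$, $\nu=1$. If $n$ is odd, assume
$C_t\tau=\tau C_t$ and put $B_t=D'+C_t$, $\nu=i$. Suppose that $B_1$ is invertible. Let
$c$ be the concatenation of
\[
B_t+\nu\tau\ \ (t\colon0\to1),\qquad B_1+r\nu\tau\ \ (r\colon1\to-1),\qquad
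B_t-\nu\tau\ \ (t\colon1\to0).
\]
Then $c$ is admissible, and
\[
\rho(c)=[\,u\sgn(B_1)|_{H_+}]\ \ (n\text{ even}),\qquad
\rho(c)=[\,1_{(0,\infty)}(\tau B_1)]\ \ (n\text{ odd}).
\]
\end{lemma}

\begin{proof}
The operator $B_t+r\nu\tau$ is normal, with modulus $(B_t^2+r^2)^{1/2}$. So $c$ is
admissible.

Let $n$ be even and $G=\sgn B_1$. Up to the point $r=0$, the path of involutions is the
image under $h_+$ of a path in $\mathcal B$ from $0$ to $G$. Afterwards it is the image
under $h_-$ of a path from $G$ to $0$. Since $\mathcal B$ is convex, the whole path is
homotopic to $\cos(\pi t)\tau+\sin(\pi t)G$. For this path we can take
$g_t=\exp(\frac\pi2tG\tau)$, and $g_1=G\tau$ agrees with $G$ on $H_+$.

Let $n$ be odd. By Remark~\ref{rem:square} we may let the numerator and the
denominator move at the same time towards the point $r=0$. The loop then has the form
$\exp(-2\pi i q)$, where $q$ runs through $s\,p(\cD)$, then $p(\tau B_t)$, and then
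$p(\tau B_1/r)$ with $r\to0$. As $B_1$ is invertible, $q$ is a norm continuous path of
self-adjoint elements of $\fA$ from $0$ to $e=1_{(0,\infty)}(\tau B_1)$. It is
homotopic to the segment $se$.
\end{proof}

\section{The two rho classes of a homotopy equivalence}

\subsection{Ungraded Poincar\'e complexes}

\begin{definition}
A \emph{differential} is an operator $\delta=d+K$, with $K\in\fM$, such that
$\im\delta\subset\ker\delta$. It is \emph{acyclic} if $\im\delta=\ker\delta$. An
operator $S=S^*\in\fM$ is \emph{compatible} with $\delta$ if it maps $\dom\delta$ into
$\dom\delta^*$ and $S\delta+\delta^*S=0$ on $\dom\delta$. We call $(\delta,S)$ a
\emph{Poincar\'e structure} if, in addition, $S$ induces a bijection
$\ker\delta/\im\delta\to\ker\delta^*/\im\delta^*$.
\end{definition}

Cohomology is always unreduced, and no grading is required. If $\delta$ is acyclic,
then so is $\delta^*$, by the closed range theorem. In that case every compatible $S$,
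including $S=0$, gives a Poincar\'e structure.

The following is the mapping cone argument of \cite{HR1}, which does not need a
grading.

\begin{lemma}\label{lem:cone}
If $(\delta,S)$ is a Poincar\'e structure, then the four operators
$\delta+\delta^*\pm S$ and $\delta-\delta^*\pm S$ are invertible on $\dom D$.
\end{lemma}

\begin{proof}
By the long exact cohomology sequence, the closed operator
$\partial=\left(\begin{smallmatrix}\delta&0\\ S&\delta^*\end{smallmatrix}\right)$
on $H\oplus H$ has $\ker\partial=\im\partial$. Therefore
$H\oplus H=\im\partial\oplus\im\partial^*$, and $\partial\pm\partial^*$ are invertible
on $\dom\partial\cap\dom\partial^*=\dom D\oplus\dom D$. We have
\[
\partial+\partial^*=\begin{pmatrix}\delta+\delta^*&S\\ S&\delta+\delta^*\end{pmatrix},
\qquad
\partial-\partial^*=\begin{pmatrix}\delta-\delta^*&-S\\ S&-(\delta-\delta^*)\end{pmatrix}.
\]
The first operator preserves the diagonal and the antidiagonal, and the second
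exchanges them. Their restrictions to these subspaces are the four operators in the
statement.
\end{proof}

We thus obtain a map from Poincar\'e structures to $\cG$:
\begin{equation}\label{eq:Phi}
\Phi(\delta,S)=
\begin{cases}
\delta+\delta^*+S,& n\text{ even},\\
i(\delta-\delta^*+S),& n\text{ odd}.
\end{cases}
\end{equation}
It is continuous for the norms of $\delta-d$ and $S$, and $\Phi(d,\pm\tau)=\Phi_\pm$.
So a path of Poincar\'e structures from $(d,\tau)$ to $(d,-\tau)$ gives an admissible
path.

\subsection{The operators attached to $f$}\label{sec:T}

Write $H=E_1\oplus E_2$, where $E_1$ and $E_2$ are the $L^2$-forms on $\widetilde V$ and
on $\widetilde M$. Let $\tau_1,\tau_2$ be the involutions for the given orientations,
so that $\tau=\diag(-\tau_1,\tau_2)$. For $A\colon E_j\to E_k$ put
$A^\dagger=\tau_jA^*\tau_k$.

Let $\cR$ be the set of those $K\in\fJ$ for which $(1+D^2)^{1/2}K$ and
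$(1+D^2)^{1/2}K^*$ are everywhere defined and lie in $\fJ$. With the sum of the norms of
these two operators, $\cR$ is a Banach $*$-algebra. It contains the smoothing operators
of the Mishchenko--Fomenko calculus, and it is stable under multiplication by $\tau_j$
and $\gamma$. The identity
\[
(z-K)^{-1}=z^{-1}+z^{-2}K+z^{-2}K(z-K)^{-1}K
\]
shows that its unitalization is closed under holomorphic functional calculus. Since
$d=\frac12(D-iD')$, fact (F1) gives $d(1+D^2)^{-1/2}\in\fA$. Hence, for $K\in\cR$, the
operators $dK$ and $Kd$ extend to elements of $\fJ$ that depend continuously on $K$.

Hilsum and Skandalis \cite{HS} replace the pull-back by $f$ with a bounded operator,
and \cite{PS1,Wahl} make this operator smoothing. Their constructions provide
$T\colon E_1\to E_2$ and $y\colon E_1\to E_1$ with the following properties.
\begin{itemize}
\item[(T1)]$T$ preserves the degree and the domain of $d$, commutes with $d$, and induces an
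isomorphism in cohomology.
\item[(T2)]
$y$ is bounded, preserves $\dom d$, and satisfies $1-T^\dagger T=dy+yd$ and
$y^\dagger=-y$.
\item[(T3)] $T$ and $yT^\dagger$ belong to $\cR$.
\end{itemize}
We use nothing else about $f$. Note that $T^\dagger$ also commutes with $d$, and that it
induces the inverse of $T$ in cohomology.

\subsection{The Higson--Roe class}

For $a,b,q\in\RR$ and $z\in\CC$ put
\[
S(a,b,z,q)=
\begin{pmatrix}
a\tau_1+bT^*\tau_2T& zT^*\tau_2\\ \bar z\tau_2T& q\tau_2
\end{pmatrix},
\]
and let $\cS$ be the set of parameters with $(a+b)q<|z|^2$. We identify a path in $\cS$
with the corresponding path of operators. Note that $\pm\tau=S(\mp1,0,0,\pm1)$.

\begin{lemma}\label{lem:sphere}
The space $\cS$ is simply connected, and $(d,S)$ is a Poincar\'e structure for each $S$
in $\cS$.
\end{lemma}

\begin{proof}
The condition on the parameters says that the Hermitian matrix
$m=\left(\begin{smallmatrix}a+b&z\\ \bar z&q\end{smallmatrix}\right)$ is indefinite.
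The indefinite Hermitian $2\times2$ matrices deformation retract to the nonzero
traceless ones. So $\cS$ has the homotopy type of the $2$-sphere.

The operator
\[
\diag(\tau_1,\tau_2)\,S(a,b,z,q)=
\begin{pmatrix}a+bT^\dagger T&zT^\dagger\\ \bar zT&q\end{pmatrix}
\]
commutes with $d$, so $S$ is compatible with $d$. If we identify the cohomologies of $E_1$
and $E_2$ by $T$, this operator acts on cohomology by the invertible scalar matrix $m$.
\end{proof}

Choose a path $S_t$ in $\cS$ from $\tau$ to $-\tau$, and put
\[
c_{\HR}(t)=\Phi(d,S_t).
\]
The path of \cite{HR1} is one such choice. It goes linearly to $S(0,-1,0,1)$, rotates to
$S(0,0,1,0)$, turns the phase of $z$ by $\pi$, and returns with the opposite sign. By
Lemma~\ref{lem:sphere}, all choices are homotopic.

If $n$ is odd, then $D$, $\tau$ and $S_t$ reverse the parity of forms. For $\eta=\pm1$ we
have $(D+\eta\tau)(D-\eta\tau)^{-1}=\exp(-2\pi i\,p(\eta iD\tau))$. So we can form the
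loop $\ell_\eta$ given by
\[
s\mapsto\exp(-2\pi i s\,p(\eta iD\tau)),\quad\text{followed by}\quad
t\mapsto(D+\eta S_t)(D-\eta\tau)^{-1}.
\]
It consists of invertibles by Lemma~\ref{lem:cone}, and it preserves parity. We write
$\ell_\eta^{\ev}$ and $\ell_\eta^{\odd}$ for its two summands.

\begin{definition}\label{def:HR}
We put $\rho_{\HR}(f)=\rho(c_{\HR})\in K_1(\fA)$ if $n$ is even, and
$\rho_{\HR}(f)=[\ell_+^{\ev}]\in K_0(\fA)$ if $n$ is odd.
\end{definition}

Recall that the signature of \cite{HR1} is the difference of the positive projections of
$D+\tau$ and $D-\tau$ in even dimensions. In odd dimensions it is the invertible
$(D+\tau)(D-\tau)^{-1}$ on even forms. Thus $\rho_{\HR}(f)$ is the lift determined by the
Higson--Roe trivialization of this signature.

\begin{remark}\label{rem:indep}
Lemma~\ref{lem:sphere} only needs that $T\in\fM$ satisfies (T1) and that $T^\dagger$
inverts $T$ in cohomology. The operators of this kind that induce a given map in
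cohomology form a convex set. Hence $\rho_{\HR}(f)$ is unchanged if $T$ is replaced by the
unsmoothed pull-back, or by any other such representative.
\end{remark}

\subsection{The Piazza--Schick class}\label{sec:PS}

We recall the deformation of \cite{HS}, adding a parameter $s$ that will be needed in the
proof. Let $\kappa=i$ if $n$ is even and $\kappa=1$ if $n$ is odd. In both cases
$\kappa\gamma\tau_1$ is skew-adjoint. Put
\[
x=\kappa\gamma T^\dagger,\qquad k=-\tau_1yx,
\]
and for $\alpha\in\RR$ and $s\in[0,1]$ put
\[
\delta_\alpha=\begin{pmatrix}d&\alpha x\\0&d\end{pmatrix},\qquad
L(\alpha,s)=S(-s,s,1,s)+s\alpha\begin{pmatrix}0&k\\k^*&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:square}
Each $(\delta_\alpha,L(\alpha,s))$ is a Poincar\'e structure, and $\delta_\alpha$ is
acyclic for $\alpha\ne0$.
\end{lemma}

\begin{proof}
We have $dx+xd=0$, so $\delta_\alpha$ is a differential. For $\alpha\neq0$ it is the mapping
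cone of a map that is bijective in cohomology, so it is acyclic.

The operators $k$ and $k^*=x^*\tau_1y$ map $\dom d$ into $\dom d^*$. Write $L=L(\alpha,s)$.
Its upper left entry is $-s\tau_1(dy+yd)$. Since $S(-s,s,1,s)$ is compatible with $d$, the
upper left entry of $L\delta_\alpha+\delta_\alpha^*L$ vanishes. The upper right entry is
\[
s\alpha\bigl(-\tau_1(dy+yd)x+kd+d^*k\bigr).
\]
This is zero, because $kd=\tau_1ydx$ and $d^*k=\tau_1dyx$. The lower left entry is its formal
adjoint. The lower right entry is
\[
\alpha\bigl(\tau_2Tx+(\tau_2Tx)^*\bigr)-s\alpha^2x^*(y^*\tau_1+\tau_1y)x .
\]
Here $\tau_2Tx=\tau_2T(\kappa\gamma\tau_1)T^*\tau_2$ is skew-adjoint and $y^\dagger=-y$, so
both terms vanish. Thus $L$ is compatible with $\delta_\alpha$.

This suffices when $\alpha\neq0$. For $\alpha=0$ we use Lemma~\ref{lem:sphere}, since
$(-s,s,1,s)\in\cS$.
\end{proof}

For $0\le\beta\le1$ let
$R_\beta=\left(\begin{smallmatrix}1&0\\ \beta T&1\end{smallmatrix}\right)$. The operators
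\[
R_\beta^*\tau R_\beta=S(-1,\beta^2,\beta,1)
\]
are invertible and form a path in $\cS$ from $\tau$ to $L(0,1)$. Fix $\alpha_0\ne0$ so small
that $L(\alpha,1)$ is invertible for $|\alpha|\le|\alpha_0|$. The \emph{Hilsum--Skandalis
deformation} is the concatenation of
\[
(d,R_\beta^*\tau R_\beta)\ \ (\beta\colon0\to1)\qquad\text{and}\qquad
(\delta_\alpha,L(\alpha,1))\ \ (\alpha\colon0\to\alpha_0).
\]
We write it as $(d_t,L_t)$, $0\le t\le1$. Each $L_t$ is invertible and $d_1$ is acyclic. The
paths $d_t-d$ and $L_t-\tau$ are continuous in $\cR$.

To obtain a signature operator, one changes the scalar product so that the duality operator
becomes an involution. Put $U_t=(L_t^2)^{1/4}\in1+\cR$. Then
$U_t^{-1}L_tU_t^{-1}=\sgn L_t$ is a continuous path of involutions in $\tau+\cR$. Choose a
continuous path of unitaries $W_t\in1+\cR$ with
\[
W_0=1,\qquad W_t^*(\sgn L_t)W_t=\tau.
\]
Such a path exists, since nearby involutions $I,I'$ are conjugate by the unitary part of
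$(1+I'I)/2$. Put
\[
\hat d_t=W_t^*U_td_tU_t^{-1}W_t.
\]
By Section~\ref{sec:T}, $\hat d_t-d$ is a continuous path in $\fJ$ starting at $0$. Moreover
$\tau\hat d_t=-\hat d_t^{\,*}\tau$, and $\hat d_1$ is acyclic. So
\[
D_f=\hat d_1+\hat d_1^{\,*}\ \ (n\text{ even}),\qquad
\cD_f=i\tau(\hat d_1-\hat d_1^{\,*})=i(\tau\hat d_1+\hat d_1\tau)\ \ (n\text{ odd})
\]
is an invertible perturbation of the signature operator.

\begin{definition}[\cite{PS2}]\label{def:PS}
We put $\rho_{\PS}(f)=[\,u\sgn(D_f)|_{H_+}]\in K_1(\fA)$ if $n$ is even, and
$\rho_{\PS}(f)=[\,1_{(0,\infty)}(\cD_f)]\in K_0(\fA)$ if $n$ is odd.
\end{definition}

\begin{remark}
In \cite{HS,PS1,Wahl} the differential carries powers of $i$ that depend on the degree, and it
has opposite signs on the two summands. Conjugation by a unitary that is a scalar on each
degree of each summand removes these factors. Any remaining phase of $T$ or sign of $\alpha_0$
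is immaterial: we allow both signs of $\alpha_0$, and multiplying $T$ by a phase preserves
(T1)--(T3) and the family of operators parametrized by $\cS$.
\end{remark}

\section{Proof of the comparison theorem}

The proof has three steps. We first express $\rho_{\PS}(f)$ by an admissible path, and then
show that this path is homotopic to $c_{\HR}$. This settles the even-dimensional case. In odd
dimensions it remains to compare $\rho(c_{\HR})$ with $\rho_{\HR}(f)$.

\subsection{The Hilsum--Skandalis path}

Suppose that $(\delta(t),S(t))$, $0\le t\le1$, is a path of Poincar\'e structures that starts at
$(d,\tau)$ and has $\delta(1)$ acyclic. Its \emph{double} is the concatenation of
\[
(\delta(t),S(t))\ \ (t\colon0\to1),\quad(\delta(1),rS(1))\ \ (r\colon1\to-1),\quad
(\delta(t),-S(t))\ \ (t\colon1\to0).
\]
This is a path of Poincar\'e structures from $(d,\tau)$ to $(d,-\tau)$. A homotopy of the given
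path induces a homotopy of doubles, provided that it fixes the initial point and keeps the final
differential acyclic.

Let $c_{\HS}$ be the image under $\Phi$ of the double of $(d_t,L_t)$.

\begin{proposition}\label{prop:PS}
$\rho(c_{\HS})=\rho_{\PS}(f)$.
\end{proposition}

\begin{proof}
Let $X\in1+\cR$ be invertible. It preserves $\dom d$, and it carries a Poincar\'e structure
$(\delta,S)$ to the Poincar\'e structure $(X^{-1}\delta X,X^*SX)$. This operation is continuous
and preserves acyclicity.

Apply it to $(d_t,L_t)$ with $X=U_t^{-s}W_{st}$, for $0\le s\le1$. Since $U_0=W_0=1$, we get a
homotopy of the allowed kind from $(d_t,L_t)$ to $(\hat d_t,\tau)$. The image under $\Phi$ of the
double of $(\hat d_t,\tau)$ is the path of Lemma~\ref{lem:perturb}, with
$B_t=\hat d_t+\hat d_t^{\,*}$ if $n$ is even and $B_t=i(\hat d_t-\hat d_t^{\,*})$ if $n$ is odd.
That lemma gives the class in Definition~\ref{def:PS}.
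\end{proof}

\subsection{The homotopy between the two paths}

\begin{theorem}\label{thm:paths}
The admissible paths $c_{\HS}$ and $c_{\HR}$ are homotopic in $\cG$ relative to their endpoints.
\end{theorem}

\begin{proof}
Write $P(z)=S(0,0,z,0)$. Note that $L(\alpha,0)=P(1)$ for every $\alpha$.

\smallskip
\emph{Step 1: reduction to off-diagonal dualities.} For $s\in[0,1]$ consider the concatenation of
\[
(d,R_\beta^*\tau R_\beta)\ \ (\beta\colon0\to1),\quad
(d,L(0,s'))\ \ (s'\colon1\to s),\quad
(\delta_\alpha,L(\alpha,s))\ \ (\alpha\colon0\to\alpha_0).
\]
By Lemma~\ref{lem:square} these are paths of Poincar\'e structures with acyclic final
differential. For $s=1$ we have the Hilsum--Skandalis deformation. For $s=0$ the double has three
parts:
\begin{enumerate}
\item a path $\sigma$ in $\cS$ from $\tau$ to $P(1)$, with differential $d$;
\item the path $m_1$ from $(d,P(1))$ to $(d,P(-1))$ given by
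\begin{gather*}
(\delta_\alpha,P(1))\ \ (\alpha\colon0\to\alpha_0),\qquad
(\delta_{\alpha_0},P(r))\ \ (r\colon1\to-1),\\
(\delta_\alpha,P(-1))\ \ (\alpha\colon\alpha_0\to0);
\end{gather*}
\item the reverse of $-\sigma$, again with differential $d$.
\end{enumerate}
Let $m_2$ be the path $(d,P(e^{i\theta}))$, $0\le\theta\le\pi$. If we replace $m_1$ by $m_2$, we
get a path in $\cS$ from $\tau$ to $-\tau$. By Lemma~\ref{lem:sphere}, its image under $\Phi$ is
homotopic to $c_{\HR}$. So it suffices to contract in $\cG$ the loop formed by $\Phi(m_1)$ and the
reverse of $\Phi(m_2)$.

\smallskip
\emph{Step 2: the mass term.} For \emph{all} $(\alpha,z)\in\RR\times\CC$, define
$A(\alpha,z)=\Phi(\delta_\alpha,P(z))$ by formula \eqref{eq:Phi}. In general
$(\delta_\alpha,P(z))$ is not a Poincar\'e structure, and $A(\alpha,z)$ need not be invertible. Our
loop has the form $A\circ\omega$ for a loop $\omega$ in $\RR\times\CC$.

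Consider the self-adjoint involution
\[
J=\diag(\gamma,-\gamma)\in\fM.
\]
It anticommutes with $\delta_\alpha$, because $d$ is diagonal and odd, while $x$ is off-diagonal
and even. Hence it also anticommutes with $\delta_\alpha^*$. The operator $P(z)$ is off-diagonal and
maps degree $p$ to degree $n-p$. So $J$ anticommutes with $P(z)$ if $n$ is even, and commutes with
$P(z)$ if $n$ is odd. By \eqref{eq:Phi}, it follows in both cases that
\[
JA(\alpha,z)\quad\text{is skew-adjoint on }\dom D.
\]
Therefore $A(\alpha,z)+tJ=J\,(JA(\alpha,z)+t)$ is invertible for every real $t\ne0$ and every
$(\alpha,z)$. It is self-adjoint if $n$ is even. So it belongs to $\cG$.

The loops $A\circ\omega+tJ$, $0\le t\le1$, thus form a free homotopy in $\cG$. The last of them
factors through the map $A+J\colon\RR\times\CC\to\cG$, whose source is contractible. Hence
$A\circ\omega$ is null-homotopic.
\end{proof}

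\subsection{The normalization in odd dimensions}

\begin{proposition}\label{prop:odd}
If $n=2l+1$, then $\rho(c_{\HR})=(-1)^{l+1}\,2\,\rho_{\HR}(f)$.
\end{proposition}

\begin{proof}
Put $\epsilon=(-1)^l=i^{1-n}$. We prove three identities in $K_0(\fA)$:
\begin{align}
\rho(c_{\HR})&=[\ell_{-\epsilon}^{\ev}]+[\ell_\epsilon^{\odd}],\label{eq:a}\\
[\ell_\eta^{\ev}]+[\ell_\eta^{\odd}]&=0\qquad(\eta=\pm1),\label{eq:b}\\
[\ell_-^{\ev}]&=-[\ell_+^{\ev}].\label{eq:c}
\end{align}
The last two give $[\ell_\eta^{\ev}]=\eta\rho_{\HR}(f)$ and
$[\ell_\eta^{\odd}]=-\eta\rho_{\HR}(f)$. Substituting in \eqref{eq:a} proves the proposition.

\smallskip
\emph{Proof of \eqref{eq:a}.} Each $S$ in $\cS$ maps degree $p$ to degree $n-p$, so
$i^{-N}Si^{-N}=i^{-n}S$. Together with $D'=i^NDi^{-N}$ this gives
\[
i^{-N}\,\Phi(d,S)\,i^{-N}=D\gamma+\epsilon S,\qquad
i^{-N}\,\cD\,i^{N}=-\epsilon\,iD\tau\gamma.
\]
The operator $D\gamma+\epsilon S$ equals $-(D-\epsilon S)$ on odd forms and $D+\epsilon S$ on even
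forms. Consequently
\[
i^{-N}c_{\HR}(t)\Phi_-^{-1}i^N=
\begin{cases}
(D-\epsilon S_t)(D+\epsilon\tau)^{-1}&\text{on even forms},\\
(D+\epsilon S_t)(D-\epsilon\tau)^{-1}&\text{on odd forms}.
\end{cases}
\]
So the unitary $i^{-N}\in\fA$ conjugates the loop \eqref{eq:loop} for $c_{\HR}$ to
$\ell_{-\epsilon}^{\ev}\oplus\ell_\epsilon^{\odd}$.

\smallskip
\emph{Proof of \eqref{eq:b}.} For $t\in[0,1]$ and $\mu\in[0,\infty)$ consider
\[
(D+\eta S_t+i\mu)(D-\eta\tau+i\mu)^{-1}=1+\eta(S_t+\tau)(D-\eta\tau+i\mu)^{-1}.
\]
This is invertible: for $\mu=0$ by Lemma~\ref{lem:cone}, and for $\mu>0$ by self-adjointness. It
equals $1$ at $t=1$, and it extends continuously by $1$ to $\mu=\infty$. So in $\ell_\eta$ we may
replace the second half by
\[
\mu\mapsto1+2\eta\tau(D-\eta\tau+i\mu)^{-1},\qquad0\le\mu\le\infty.
\]

The new loop involves only $D$ and $\tau$. Let $\mathcal U$ be the algebra of continuous functions
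$[0,\infty]\to M_2(\CC)$ that are diagonal at $0$. It is the crossed product of
$C([-\infty,\infty])$ by the reflection. Since $\tau D\tau=-D$, functional calculus gives a unital
homomorphism $\mathcal U\to\fA$. Under it, $\tau$ corresponds to $\diag(1,-1)$ and $D$ to the
function $\xi\mapsto\left(\begin{smallmatrix}0&\xi\\ \xi&0\end{smallmatrix}\right)$. The formulas
for the new loop define a loop of invertibles in $\mathcal U$, so $[\ell_\eta]$ comes from
$K_0(\mathcal U)$.

Evaluation at $0$ is a homotopy equivalence $\mathcal U\to\CC^2$. Hence $K_0(\mathcal U)$ is
generated by the two constant diagonal projections. Their images are $(1\pm\tau)/2$, which have
class zero by (F2). Thus $[\ell_\eta]=0$.

\smallskip
\emph{Proof of \eqref{eq:c}.} The paths $-S_t$ and $S_{1-t}$ both run in $\cS$ from $-\tau$ to
$\tau$, so they are homotopic by Lemma~\ref{lem:sphere}. Also $p(-x)=1-p(x)$. Hence the pointwise
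inverse of $\ell_-^{\ev}$ is homotopic to the restriction to even forms of
\[
s\mapsto e^{2\pi is}\exp(-2\pi is\,p(iD\tau)),\quad\text{followed by}\quad
t\mapsto(D+S_0)(D+S_{1-t})^{-1}.
\]
By the argument of Remark~\ref{rem:square}, applied to $(D+S_t)(D+S_{t'})^{-1}$, the second half is
homotopic to $(D+S_t)(D+S_1)^{-1}$. Therefore
\[
-[\ell_-^{\ev}]=[\ell_+^{\ev}]-[(1+\gamma)/2],
\]
and the last class vanishes by (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:PS} and Theorem~\ref{thm:paths} give
\[
\rho_{\PS}(f)=\rho(c_{\HS})=\rho(c_{\HR}).
\]
If $n$ is even, the last class is $\rho_{\HR}(f)$ by definition. If $n$ is odd, apply
Proposition~\ref{prop:odd}.
\end{proof}

\begin{remark}
The class $\rho_{\HR}(f)$ does not involve $y$ or $\alpha_0$, and by Remark~\ref{rem:indep} it
depends on $T$ only through the induced map in cohomology. So Theorem~\ref{thm:main} also shows that
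$\rho_{\PS}(f)$ is independent of these choices. In \cite{PS2} this is deduced from the results of
\cite{Wahl}.
\end{remark}

\end{document}
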